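# Entangled temporal order with reusable laboratories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell-type tests show that the quantum switch cannot be explained by operations that occur in a definite order. The first such test relied on a model of the devices. Its device-independent successors assume that each laboratory is used once, and one extra use per switch defeats them. Here we prove a device- and theory-independent no-go theorem in which laboratories may be reopened, keep any memory and be scheduled adaptively. We violate it with a switch that uses each of $N$ laboratories once, in a superposition of two orders. A definite order can reproduce the correlations only by making at least $2N-1$ visits to the laboratories, in all but an arbitrarily small fraction of the runs. This is optimal, since $2N-1$ visits reproduce every admissible correlation. We also enforce $2N-1$ visits with a finite game that the switch always wins. For $N=2$ this gives an all-versus-nothing proof with one switch, where three were used before. Finally, we show that a switch can refute a definite single-use order with data that have a local hidden-variable model.

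## 1 Introduction

Bell's theorem turns a hypothesis about nature into an inequality on observed frequencies [1]. The inequality holds whatever the devices contain and whichever theory describes them. One would like a result of the same kind for the hypothesis that operations happen in a definite order.

The standard challenge to this hypothesis is the quantum switch [2], in which a control system determines the order in which laboratories act on a target. Causal inequalities [3] cannot detect it, because the switch and its multipartite versions satisfy all of them [4, 5]. Following Zych *et al.* [6], Rubino *et al.* [7] entangled the controls of two switches and violated a Bell inequality on the targets. Their argument covers a class of generalised probabilistic theories and tolerates repeated use of the operations. It is device-dependent, however, since it needs a model of the states and of the action of the operations. They asked whether stronger evidence is possible.

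Van der Lugt, Barrett and Chiribella [8] removed the device dependence by adding a spacelike separated observer (see also [9]). Van der Lugt and Ormrod [10] gave an all-versus-nothing version with three switches, and Refs. [11, 12] obtained certifications that assume quantum theory.

Two limitations remain. First, the tests of Refs. [8, 10] lose the tolerance to repeated use: they are passed by an ordinary process that returns once to one laboratory of each switch. Seabrook *et al.* [13] recently showed how to check for such returns with trusted shielding, beam splitters and detectors. To our knowledge, it has not been determined how many returns the correlations alone can exclude. Second, the violations in Refs. [7, 8, 10] all contain a Bell violation, so they do not separate the failure of definite order from Bell nonlocality.

In this work we address both points. We show that a single switch of $N$ laboratories can force every definite-order explanation to make $2N-1$ visits, and that no device-independent test can force more (Theorems 1–3). For comparison, $N/2$ two-laboratory tests run side by side are always simulated by $3N/2$ visits. We then construct switch correlations that are Bell-local but incompatible with a definite single-use order (Theorem 4).

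Our results are theoretical. As in Ref. [8], we assume free choice and relativistic causality, and the laboratories produce outcomes, whereas those of Ref. [7] apply unitaries.

## 2 No-go theorem for definite temporal order

Consider $N\ge2$ laboratories with settings $x=(x_1,\dots,x_N)$ and outcomes $a=(a_1,\dots,a_N)$. Charlie, with setting $z$ and outcome $c$, acts in the future of all of them. Some *observers*, with settings $\mathbf y$ and outcomes $o$, act at spacelike separation from the laboratories, from Charlie and from each other. All alphabets are finite and all settings are freely chosen. The data are the probabilities $P(a,c,o|x,z,\mathbf y)$.

A *visit* is an episode in which a laboratory exchanges systems with the outside. A *definite-order model* for $P$ satisfies three assumptions.

**I) Definite order.** In each run the laboratories are visited in some sequence $H=(i_1,\dots,i_L)$, each at least once. There is a distribution $p(H,a,c,o|x,z,\mathbf y)$ whose sum over $H$ is $P$.

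**II) Relativistic causality.** Summing $p$ over $c$ removes its dependence on $z$. Summing it over the outcome of any observer removes its dependence on that observer's setting.

**III) Isolation between visits.** For a sequence $h=(i_1,\dots,i_t)$, let $h$ also denote the event that $H$ begins with it. Call $i_1,\dots,i_{t-1}$ the *opened* laboratories, so that $i_t$ is about to be visited. Let $R_j$ be the event that laboratory $j$ is not visited at step $t$ or later. For every $h$ and $j$ there is a function $f_{h,j}\ge0$, depending on $x$ only through the opened laboratories, such that

$$
\sum_{a_j}f_{h,j}(a_j,o|x,\mathbf y)=p(h,o|x,\mathbf y),\qquad
p(h,R_j,a_j,o|x,\mathbf y)\le f_{h,j}(a_j,o|x,\mathbf y).\tag{1}
$$

The function $f_{h,j}$ is the distribution one would obtain by stopping before step $t$ and reading out laboratory $j$. It cannot depend on settings that have not yet left their laboratories. If $j$ is never visited again, its read-out acts on its memory alone and might as well have happened at that moment. Requiring that no further visit occur can then only remove probability, which gives the inequality.

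Thus I–III hold for classically scheduled circuits in any theory where operations on separate systems commute and later choices do not affect earlier records. Laboratories may keep non-classical memories and overwrite provisional outcomes. The schedule may depend on everything that has already happened, and all parties may share arbitrary no-signalling resources. For $N=L=2$, the assumptions are the constraints of Ref. [8].

Our inequality uses a chained Bell test [14, 15]. A *chain* consists of $2m$ measurements, $m\ge2$, with outcomes $w_0,\dots,w_{2m-1}\in\mathbb Z_d$. One party performs the even measurements and another the odd ones. The *links* of the chain are the $2m$ conditions

$$
w_0=w_1,\quad w_1=w_2,\quad\dots,\quad w_{2m-2}=w_{2m-1},\quad w_{2m-1}+1=w_0 .
$$

Let $x_i$ and $a_i$ be $n$-bit strings, and average all probabilities over uniform $x$. There are two observers. Bob has a setting $y\in\{0,2,\dots,2m-2\}$ and a binary outcome $b$. Dave has a setting $v\in\{0,1\}$ and outputs $N$ strings $\kappa=(\kappa_1,\dots,\kappa_N)$ of $n$ bits each. Charlie has $z\in\{1,3,\dots,2m-1\}$ and a binary outcome. Define

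$$
T_i(0)=\bigoplus_{l<i}x_l,\qquad T_i(1)=\bigoplus_{l>i}x_l .
$$

The *order test* applies when $y=v=0$. It requires $a_i\oplus\kappa_i=T_i(b)$ for all $i$. Let $\delta$ be its failure probability.

The *coherence test* applies when $v=1$. Using the inner product modulo 2, compute the bit

$$
g=\bigoplus_i\kappa_i\cdot\bigl(T_i(0)\oplus T_i(1)\bigr).
$$

Put $(\tilde z,\tilde c)=(z,c)$ if $g=0$, and $(\tilde z,\tilde c)=(2m-z,c\oplus1)$ if $g=1$. Then $(y,b)$ and $(\tilde z,\tilde c)$ form a chain with $d=2$. Let $\varepsilon_\ell$ be the failure probability of its link $\ell$. Explicitly, $\varepsilon_\ell$ is the sum over $\gamma\in\{0,1\}$ of the probability that $g=\gamma$ and the link fails, at the $y$ of that link and the $z$ that gives its $\tilde z$ when $g=\gamma$. Both $\delta$ and $\varepsilon_\ell$ are linear in $P$.

**Theorem 1.** *In any definite-order model, let $q$ be the probability that $L\le2N-2$. Then*

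$$
\mathcal I:=2\delta+\sum_{\ell}\varepsilon_\ell\;\ge\;q-\frac{2(N-1)}{2^n}.\tag{2}
$$

The proof is in Appendix A. In a short sequence, some laboratory is closed for good before another is first opened. The order test then forces $b$ to take a value fixed by the sequence, while the coherence test requires $b$ to be unbiased given the sequence.

## 3 Entangled quantum switch

We use a switch with one control qubit $C$. Control value $0$ selects the order $1,\dots,N$, and value $1$ selects the reverse. If the laboratories apply Kraus operators $E_1,\dots,E_N$ to the target, the switch applies

$$
|0\rangle\langle0|\otimes E_N\cdots E_1+|1\rangle\langle1|\otimes E_1\cdots E_N .
$$

The control is entangled with Bob's qubit $B$ in the state $(|00\rangle+|11\rangle)/\sqrt2$. The target consists of $n$-qubit registers $T,K_1,\dots,K_N$. The register $T$ starts in $|0\rangle$. Each $K_i$ is entangled with a register $K_i'$ held by Dave, in the state $2^{-n/2}\sum_\kappa|\kappa\rangle|\kappa\rangle$.

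Laboratory $i$ adds $T$ to $K_i$, measures $K_i$ to obtain $a_i$, and adds $x_i$ to $T$:

$$
E_i=\sum_\tau|\tau\oplus x_i\rangle\langle\tau|_T\otimes|a_i\rangle\langle a_i\oplus\tau|_{K_i}.
$$

In order $\sigma\in\{0,1\}$ it finds the value $T_i(\sigma)$ in $T$. The final contents of $T$ and of the $K_i$ are the same in both orders. Given $a$, the remaining systems are therefore in the state

$$
\frac1{\sqrt2}\sum_{\sigma=0}^1|\sigma\rangle_C|\sigma\rangle_B\bigotimes_i|a_i\oplus T_i(\sigma)\rangle_{K_i'} .\tag{3}
$$

Each laboratory has thus announced an encrypted sum of its predecessors' settings. Dave holds the keys, and he can either read them or erase the order information that they carry.

### 3.1 Measurement scheme

For $k\in\mathbb Z_d$ and real $\theta$, define the orthonormal bases

$$
|k,\theta\rangle=\frac1d\sum_{r,j=0}^{d-1}e^{2\pi i r(k+\theta-j)/d}\,|j\rangle .
$$

They satisfy $|k,0\rangle=|k\rangle$ and $|k,1\rangle=|k+1\rangle$. Measurement $\ell$ of a chain uses the basis with $\theta=\ell/2m$, and Bob takes its complex conjugate. On the state $d^{-1/2}\sum_j|j\rangle|j\rangle$, each link then fails with probability

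$$
\epsilon_{d,m}=1-\bigl|\langle k,\theta|k,\theta+\tfrac1{2m}\rangle\bigr|^2
=1-\frac{\sin^2(\pi/2m)}{d^2\sin^2(\pi/2md)}\le\frac{\pi^2}{12m^2}.\tag{4}
$$

The bound follows from $d\sin(u/d)\le u$ and $(\sin u/u)^2\ge1-u^2/3$. For $d=2$ one has $\epsilon_{2,m}=\sin^2(\pi/4m)$.

Bob and Charlie measure $B$ and $C$ in these bases with $d=2$. Dave measures all his qubits in the computational basis if $v=0$, and in the Hadamard basis if $v=1$.

## 4 Results

### 4.1 Violation of the no-go theorem

Call $P$ *admissible* if it obeys the conditions in II with $H$ omitted, and the observers' joint outcomes are independent of $x$. Every quantum experiment in our configuration is admissible.

**Theorem 2.** *For all $N,m\ge2$ and $n\ge1$, the switch of Section 3 attains $\mathcal I=2m\sin^2(\pi/4m)$. Every definite-order model of its correlations therefore has*

$$
\Pr[L\le2N-2]\le\frac{\pi^2}{8m}+\frac{2(N-1)}{2^n}.\tag{5}
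$$

*Conversely, every admissible correlation has a definite-order model with $L=2N-1$.*

*Proof.* For $y=v=0$, Eq. (3) gives $b=\sigma$ and $\kappa_i=a_i\oplus T_i(\sigma)$. Hence $\delta=0$.

For $v=1$, Dave's outcome multiplies branch $\sigma$ by $(-1)^{\sum_i\kappa_i\cdot(a_i\oplus T_i(\sigma))}$. The pair $CB$ is left in the state $(|00\rangle+(-1)^g|11\rangle)/\sqrt2$, up to a global sign. For $d=2$,

$$
|k,\theta\rangle=\frac{|+\rangle+e^{i\pi(k+\theta)}|-\rangle}{\sqrt2},\qquad\text{so}\qquad Z|k,\theta\rangle\propto|k\oplus1,1-\theta\rangle .
$$

The relabelling $(\tilde z,\tilde c)$ thus undoes the sign $(-1)^g$, and every link fails with probability $\sin^2(\pi/4m)$. Equation (5) follows from Theorem 1 and $\sin u\le u$. The converse is proved in Appendix B. ∎

The right-hand side of Eq. (5) can be made arbitrarily small. A violation already occurs when Bob, Charlie and Dave have two settings each. For $m=2$ and $2^n\ge8(N-1)$, any model that always has $L\le2N-2$ obeys $\mathcal I\ge3/4$. The switch gives $\mathcal I=2-\sqrt2\approx0.586$, whatever the value of $N$.

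The violation also tolerates noise. Mix the state of $CB$ with white noise, keeping visibility $\eta$. For $m=2$ this gives $\delta\le(1-\eta)/2$ and $\sum_\ell\varepsilon_\ell=2-\sqrt2\eta$. For any $N$ and large enough $n$, the violation therefore survives whenever $\eta>2/(1+\sqrt2)\approx0.83$.

### 4.2 A test that the switch always passes

With more observers, the bound follows from a finite game without any quantum error.

**Theorem 3.** *For every $N\ge2$ there is a finite game for $N$ laboratories, Charlie and $4\lceil\log_2N\rceil$ observers with two properties. A single switch of the $N$ cyclic orders wins it with certainty. No definite-order model that always has $L\le2N-2$ wins it with certainty.*

The game and the proof are in Appendix C. Every component of a mixture that always wins must itself always win. Models with at most $2N-2$ visits therefore have weight exactly zero in any convex decomposition of these data. For $N=2$, this is an all-versus-nothing proof for one ordinary switch.

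### 4.3 Violation without Bell nonlocality

**Theorem 4.** *Let $N,m\ge2$. There is an experiment with one $N$-laboratory switch, one observer and no setting for Charlie, whose correlation $P$ has the following properties.*

*(a) Suppose that $P=\lambda P_1+(1-\lambda)P_2$, where $P_1$ has a definite-order model with $L=N$ and $P_2$ is any correlation. Then $\lambda\le\pi^2N(N-1)/6m$.*

*(b) $P$ has a deterministic local hidden-variable model across the cut between the observer and everyone else.*

*(c) For $N\ge3$, that model can be chosen so that each laboratory is used once and the laboratories communicate through a logically consistent classical process.*

The proof is in Appendix D. In this experiment, Charlie's measurement basis is determined by a number announced by one laboratory, together with the settings of the others. A local model can exploit this by letting that laboratory hear from the others before it speaks. In a definite single-use order, the first laboratory cannot do so.

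### 4.4 Implications for the temporal order

Suppose that the laboratories split into an earlier group of size $s$ and a later group of size $N-s$, with arbitrary signalling inside each group. Applying the construction of Appendix B to each group in turn uses $(2s-1)+(2(N-s)-1)=2N-2$ visits. Equation (5) therefore also bounds the total weight of such explanations. Given relativistic causality, two orders in superposition suffice for an indefiniteness that is genuinely $N$-partite, in the spirit of Ref. [16].

For large $m$, Theorem 4 shows that the conflict with a definite single-use order need not come from a Bell violation. For $N\ge3$, the data are compatible with locality, determinism, free choice, single use and logical consistency all at once, provided that definite order is given up. If definite order is kept, with single use, free choice and relativistic causality, then even arbitrary no-signalling resources cannot reproduce them.

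## 5 Discussion

The test of Ref. [7] tolerates any number of repeated operations because it relies on a model of the devices. We have found exactly how much of that tolerance survives without such a model. A quantum switch can exclude $2N-2$ visits, and no admissible correlation can exclude $2N-1$. By this measure, the switch is as hard to explain in a definite order as any correlation can be, although it satisfies every causal inequality.

The converse in Theorem 2 also means that the single-use loophole is not closed outright. Excluding $2N-1$ visits requires information beyond the correlations, such as that provided by the hardware of Ref. [13]. Our theorems reduce what must be known from "no laboratory is reopened" to "fewer than $N-1$ reopenings occur in total". They do not decide how visits should be counted in a particular optical realisation [17].

It remains open whether one observer suffices to make the bound in Eq. (5) arbitrarily small, and how few observers a perfect game needs.

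## Appendix A. Proof of the no-go theorem

**Lemma 1** (cf. [15]). *Consider a chain with no-signalling statistics and link failure probabilities $\varepsilon_\ell$. If $\mu_0$ is the distribution of $w_0$, then $\sum_\ell\varepsilon_\ell\ge\max_k\mu_0(k)-\min_k\mu_0(k)$.*

*Proof.* By no-signalling, each $w_\ell$ has a well-defined distribution. The probability that two variables differ is at least the total variation distance between their distributions. The triangle inequality along the chain then gives

$$
\sum_\ell\varepsilon_\ell\ge\frac12\sum_{k\in\mathbb Z_d}|\mu_0(k)-\mu_0(k+1)| .
$$

Going once around $\mathbb Z_d$ passes from the maximum to the minimum and back, which proves the claim. ∎

*Proof of Theorem 1.* Given $H$, let $k$ be the laboratory whose first visit comes last, and let $t$ be the step of that visit. Call $h=(i_1,\dots,i_t)$ the *critical segment* of $H$. In it, every laboratory except $k$ is opened. The possible critical segments define mutually exclusive and exhaustive events.

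Call $H$ *short* if $L\le2N-2$. If all $N-1$ other laboratories were visited again after step $t$, we would have $L\ge(N-1)+1+(N-1)$. So for short $H$, the event $R_j$ holds for some $j\ne k$. Let $j(H)$ be the smallest such $j$.

Put $\beta_{jk}=0$ if $k<j$, and $\beta_{jk}=1$ if $k>j$. Then $x_k$ is one of the summands of $T_j(\beta_{jk})$. For short $H$, write $\beta(H)=\beta_{j(H)k}$.

*Step 1: the order test.* Set $y=v=0$. Fix a critical segment $h$ and a laboratory $j\neq k$. By Eq. (1), for each $x$,

$$
p(h,\,R_j,\,b=\beta_{jk},\,\text{test passed}\,|\,x)\le\sum_\kappa f_{h,j}\bigl(\kappa_j\oplus T_j(\beta_{jk}),\,\beta_{jk},\,\kappa\,\big|\,x\bigr).
$$

Neither $f_{h,j}$ nor $p(h|x)$ depends on $x_k$. As $x_k$ runs over its $2^n$ values, the first argument of $f_{h,j}$ takes every value once. The average of the right-hand side over $x_k$ is therefore

$$
2^{-n}\,p(h,b=\beta_{jk}|x)\le2^{-n}\,p(h|x).
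$$

Sum over the $N-1$ choices of $j$ and over $h$, and average over the other settings. The probability that $H$ is short, $b=\beta(H)$ and the test is passed is then at most $(N-1)/2^n$. Hence

$$
\Gamma:=p\bigl(H\text{ short},\,b=\beta(H)\,\big|\,y=0\bigr)\le\delta+\frac{N-1}{2^n}.\tag{6}
$$

By II, $\Gamma$ does not depend on $v$ or $z$.

*Step 2: the coherence test.* Set $v=1$ and condition on $(x,H,\kappa)$. By II, the probability of this condition is independent of $y$ and $z$, and the conditional statistics of Bob and Charlie are no-signalling. The condition also fixes $g$, so the relabelling by Charlie's variables $(\tilde z,\tilde c)$ is a fixed local one.

Lemma 1 applies with $w_0$ equal to Bob's outcome at $y=0$. For short $H$, the conditional failure probabilities sum to at least

$$
|\mu_0(0)-\mu_0(1)|\ge1-2\mu_0(\beta(H)).
$$

For other $H$, they sum to at least zero. Averaging over $(x,H,\kappa)$ gives $\sum_\ell\varepsilon_\ell\ge q-2\Gamma$. Together with Eq. (6), this is Eq. (2). ∎

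## Appendix B. Optimality of $2N-1$ visits

Let $P$ be admissible. Take the fixed sequence $H=(1,\dots,N,N-1,\dots,1)$ and put $p=P$. The first pass collects the settings and the second distributes the outcomes. Assumptions I and II are immediate, and III is trivial for sequences $h$ that do not begin $H$.

If $t\le N$, every laboratory is visited at step $t$ or later, so $R_j$ is empty. We may take $f_{h,j}=P(o|\mathbf y)\,\delta_{a_j,a^*}$ for any fixed outcome $a^*$. If $t>N$, all laboratories are opened, and we may take $f_{h,j}=P(a_j,o|x,\mathbf y)$. Thus III holds. ∎

## Appendix C. Proof of Theorem 3

Consider four parties, each choosing between settings $X$ and $Y$, with outcomes $X_w,Y_w\in\{\pm1\}$. The *GHZ relations* [18] state that whenever $2r$ parties choose $Y$, the product of the four outcomes is $(-1)^r$. Pauli measurements on $|\mathrm{GHZ}\rangle=(|0000\rangle+|1111\rangle)/\sqrt2$ satisfy them.

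**Lemma 2.** *If no-signalling statistics satisfy the GHZ relations with certainty, then the majority of $X_1,X_2,X_3$ takes each value with positive probability.*

*Proof.* Reversing all outcomes preserves the relations. It therefore suffices to exclude that the majority is always $+1$. Suppose that it is.

If $X_4=+1$ has positive probability, condition on it. Then $X_1X_2X_3=1$, which with the majority forces $X_1=X_2=X_3=1$. The relations now give $Y_2Y_3=Y_1Y_3=Y_1Y_2=-1$. By no-signalling, these hold together when the three parties all choose $Y$, which is impossible.

So $X_4=-1$ always. Whatever party 4 chooses, we then have

$$
X_1X_2X_3=-1,\qquad X_1Y_2Y_3=Y_1X_2Y_3=Y_1Y_2X_3=1 .
$$

Now let party 4 choose $Y$, and condition on an outcome $s$ of positive probability. The displayed relations persist, and in addition

$$
Y_1Y_2Y_3=s,\qquad Y_1X_2X_3=X_1Y_2X_3=X_1X_2Y_3=-s .
$$

The conditional statistics are no-signalling, so

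$$
\langle X_3\rangle=\langle Y_1Y_2\rangle=s\langle Y_3\rangle=s\langle X_1Y_2\rangle=-\langle X_3\rangle .
$$

Thus $\langle X_3\rangle=0$, and by symmetry $\langle X_1\rangle=\langle X_2\rangle=0$. But majority $+1$ and product $-1$ force $X_1+X_2+X_3=1$, a contradiction. ∎

**The game.** Let $G=\lceil\log_2N\rceil$, and fix a surjection $\phi:\{\pm1\}^G\to\{1,\dots,N\}$. There are $G$ groups of four observers, each choosing $X$ or $Y$. Call the first three observers of each group *marked*. When all observers choose $X$, let $\xi$ list the marked outcomes and let $M(\xi)\in\{\pm1\}^G$ list their majorities, group by group.

The laboratories have settings and outcomes in $\mathbb Z_{N+1}$. Charlie has no setting, and outputs a bit $c_w$ for each marked observer $w$. All combinations of settings are asked with positive probability, and there are two rules.

1. If $x=0$, each group satisfies the GHZ relations after every marked $Y_w$ is multiplied by $(-1)^{c_w}$.
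2. If $k$ is the only laboratory with $x_k\ne0$, all observers choose $X$, and $\phi(M(\xi))=k$, then $a_i=x_k$ for all $i\ne k$.

**The switch wins.** Let $\Pi_\xi$ project the marked qubits onto the $X$ eigenvalues $\xi$. Prepare

$$
\sum_\xi|\phi(M(\xi))\rangle_C\,|\xi\rangle_F\otimes\Pi_\xi|\mathrm{GHZ}\rangle^{\otimes G}.
$$

The register $F$ of $3G$ qubits passes untouched to Charlie. Control value $k$ selects the cyclic order that starts with $k$. The target starts in $|0\rangle$, and laboratory $i$ applies $|a_i+x_i\rangle\langle a_i|$. The observers measure Pauli $X$ or $Y$.

Rule 2 holds because $\phi(M(\xi))=k$ implies that laboratory $k$ acts first, so all the others find $x_k$ in the target.

If $x=0$, the target stays in $|0\rangle$ in every order. Charlie uses $F$ to reset $C$ unitarily, and then measures each qubit of $F$ in the Hadamard basis. This leaves the observers with a state proportional to

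$$
\sum_\xi\prod_w\xi_w^{c_w}\,\Pi_\xi|\mathrm{GHZ}\rangle^{\otimes G}=\prod_w\hat X_w^{c_w}|\mathrm{GHZ}\rangle^{\otimes G}.
$$

The Pauli operator $\hat X_w$ reverses $Y_w$ and preserves $X_w$, so rule 1 holds.

**No short model wins.** Suppose that a model with $L\le2N-2$ always wins. At $x=0$, choose a critical segment $h$, ending in $k$, and an outcome $c$ with $p(h,c|x=0)>0$. Conditioned on these, the observers are no-signalling by II and satisfy the corrected GHZ relations.

Apply Lemma 2 to one group after another, conditioning each time on the $X$ outcomes of the previous groups. Every value of $M$ then has positive probability. Hence there is a list $o$ of outcomes, for all observers choosing $X$, with $\phi(M(\xi))=k$ and $\rho:=p(h,o|x=0)>0$.

Now set $x_k=u\in\{1,\dots,N\}$ and keep the other laboratory settings at zero. By III, neither $\rho$ nor $f_{h,j}$ changes. Since $H$ is short, $R_j$ holds for some $j\ne k$, and rule 2 requires $a_j=u$. Therefore

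$$
\rho\le\sum_{j\ne k}f_{h,j}(u,o).
$$

Summing over $u$ and using Eq. (1) gives $N\rho\le(N-1)\rho$, a contradiction. ∎

## Appendix D. Proof of Theorem 4

**The experiment.** Identify the laboratory labels with $\mathbb Z_N$. The setting of laboratory $i$ consists of a *pointer* $\nu_i\in\mathbb Z_N$ and a number $u_i\in\mathbb Z_m$. Its outcome consists of $r_i\in\mathbb Z_m$ and a bit $e_i$. When all pointers equal $j$, define

$$
S=r_j+\sum_{l\ne j}u_l \pmod m .
$$

The control has dimension $N$ and is maximally entangled with Bob's system. Control value $k$ selects the cyclic order that ends with $k$. The target has $N$ slots, initially blank.

Laboratory $i$ draws $r_i$ uniformly and performs a two-outcome projective measurement. It obtains $e_i=1$ exactly when all other slots are filled, all pointers (including its own) equal $i$, and $S=0$. It then writes $(\nu_i,u_i,r_i)$ unitarily into slot $i$. The final target state is the same in all orders.

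Charlie reads the target. If the pointers all agree, he performs measurement $2S$ of Section 3.1 on the control, with $d=N$. Otherwise he outputs $0$. Bob performs the odd measurements $y$ of the same chain. Let $Q(c,b|s,y)$ denote the statistics of measurements $2s$ and $y$ on the maximally entangled state.

If the pointers do not all agree, every $e_i$ vanishes, $c=0$, and the $r_i$ and $b$ are independent and uniform.

If all pointers equal $j$, the $r_i$ are independent and uniform, and $e_i=0$ for $i\ne j$. For $S\ne0$, the control is undisturbed and $e_j=0$. For $S=0$, the bit $e_j$ records whether the control equals $j$, and this commutes with Charlie's measurement. So in both cases $(c,b)$ follows $Q(c,b|S,y)$, and

$$
e_j=1\iff S=0\text{ and }c=j .\tag{7}
$$

**(a)** Take the $u_i$ uniform. Let link $\ell$ join measurements $2s$ and $y$. Say that a run *fails* if $(c,b)$ violates that link or Eq. (7) is violated. Define

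$$
\mathcal J=m\sum_{j}\sum_\ell P\bigl(S=s,\ \text{fail}\,\big|\,\text{all pointers }j,\ y\bigr).
$$

This functional is linear and non-negative. By Eq. (4), the switch gives $\mathcal J=2mN\epsilon_{N,m}\le\pi^2N/6m$. It thus suffices to prove that $\mathcal J\ge1/(N-1)$ for every model with $L=N$.

By III with $t=1$, the probabilities $p(i_1=j)$ are independent of the laboratories' settings, and by II they are independent of $y$. For $h=(j,i_2)$, the event $R_j$ is certain, so the inequality in Eq. (1) is an equality. Summing over $i_2$ shows that $p(i_1=j,a_j,b|x,y)$ depends on $x$ only through $x_j$.

In the $j$-th term of $\mathcal J$, keep only the runs with $i_1=j$, and condition on $u_j$ and $a_j=(r_j,e_j)$. The other $u_l$ remain uniform, so $S$ is uniform and Bob's marginal is independent of it. By II, Charlie's marginal is independent of $y$. We thus have a no-signalling chain with settings $2S$ and $y$. There are two cases.

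* If $e_j=1$, all $2m-2\ge2$ links with $s\ne0$ fail by Eq. (7).
* If $e_j=0$, every run with $S=0$ and $c=j$ fails. Replace $c$ by $j+1$ in those runs. Any link violation after this replacement is a failure of the original run. Now $\mu_0(j)=0$, so $\max_k\mu_0(k)\ge1/(N-1)$, and Lemma 1 applies.

In both cases the failure probabilities of the links sum to at least $1/(N-1)$. The $j$-th term of $\mathcal J$ is therefore at least $p(i_1=j)/(N-1)$. Summing over $j$ proves (a).

**(b)** The hidden variable consists of independent uniform values $s^*\in\mathbb Z_m$, $c^*\in\mathbb Z_N$ and $r_i^*\in\mathbb Z_m$, together with one value $b_y^*$ drawn from $Q(b|c^*,s^*,y)$ for each $y$. Bob outputs $b_y^*$.

If all pointers equal $j$, Charlie outputs $c^*$. Laboratory $j$ outputs $r_j=s^*-\sum_{l\ne j}u_l$, and sets $e_j=1$ exactly when $s^*=0$ and $c^*=j$. In every other case a laboratory outputs $(r_i^*,0)$, and Charlie outputs $0$.

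When the pointers agree, $S=s^*$. Since $Q$ has uniform marginals, the model reproduces the statistics above in both cases. Bob's output depends only on $y$ and the hidden variable, and nobody else's output depends on $y$. This proves (b).

**(c)** A classical process is a function $\omega$ from the laboratories' outgoing messages to their incoming messages. It is *logically consistent* if, for every choice of local functions from incoming to outgoing messages, there is exactly one fixed point [19].

Let laboratory $i$ send $(\nu_i,u_i)$. Let $\omega$ give laboratory $j$ the value $\sum_{l\ne j}u_l$ if all the other laboratories point to $j$, and a blank otherwise. Charlie receives all the messages and sends none. This supplies all the information used in (b).

For $N\ge3$, at most one laboratory receives a non-blank value, since a third laboratory cannot point to two others. Take arbitrary local functions. Let $\iota^0$ be the list of incoming messages that $\omega$ produces when every laboratory responds to a blank.

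If $\iota^0$ is all blank, it is a fixed point. Otherwise it has exactly one non-blank entry $j$. Changing the response of laboratory $j$ does not change that entry, and so the other entries stay blank. Thus $\iota^0$ is again a fixed point.

Conversely, let $\iota$ be a fixed point. If it is all blank, then $\iota=\iota^0$ by definition. If its entry $j$ is non-blank, all other laboratories respond to a blank, so $\iota^0_j=\iota_j$ and again $\iota=\iota^0$. The fixed point is therefore unique. ∎

## Appendix E. Relation to earlier work

The idea of tying the order to a distant outcome, and then invoking the monogamy of nonlocal correlations, is due to Ref. [8]. For $N=2$, Theorem 1 is an inequality of the type introduced there. Chained inequalities come from Refs. [14, 15] and appear in the context of the switch in Ref. [10]. Dave's second measurement is a quantum eraser [20].

Gallego *et al.* [21] showed that the majority of three outcomes is unpredictable in a five-party Mermin test. Lemma 2 is a four-party variant of their result. The process in Appendix D is of the kind introduced by Baumeler, Feix and Wolf [19, 22]. The observation that grouping parties can hide nonlocality, which time ordering then reveals, is due to Ref. [23].

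Causal correlations with several rounds per party were defined in Ref. [24]. References [25, 26] bound the number of calls to trusted operations that a quantum circuit needs in order to simulate a switch. Those bounds do not apply to untrusted laboratories with memory or to post-quantum resources, both of which Theorems 1–3 allow.
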